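# The Baril–Vajnovszki code is the Lehmer code followed by involutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baril and Vajnovszki constructed a bijection from permutations to inversion sequences that carries the five set-valued statistics (Des, Ides, Lrmax, Lrmin, Rlmax) to (Asc, Row, Posz, Max, Rlmin). We give a short, self-contained proof of their theorem by applying a fixed sequence of involutions to the Lehmer code. Bijectivity is automatic, four of the statistics never change, and the fifth follows from one induction. We then show that the resulting map is exactly their code.

## 1. The theorem and its history

Let $\mathfrak S_n$ be the set of permutations $\pi=\pi_1\cdots\pi_n$ of $\{1,\dots,n\}$. Let $I_n$ be the set of *inversion sequences* (or subexcedant sequences), that is, integer sequences $e=e_1\cdots e_n$ with $0\le e_i<i$. Each statistic below is the set of positions $i$ satisfying the stated condition.

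| On $\mathfrak S_n$ | Condition | On $I_n$ | Condition |
|---|---|---|---|
| Des | $i<n$ and $\pi_i>\pi_{i+1}$ | Asc | $i<n$ and $e_i<e_{i+1}$ |
| Ides | $\pi_i+1$ occurs before position $i$ | Row | $e_i\ne0$, and $e_i$ does not occur after position $i$ |
| Lrmax | $\pi_i>\pi_j$ for all $j<i$ | Posz | $e_i=0$ |
| Lrmin | $\pi_i<\pi_j$ for all $j<i$ | Max | $e_i=i-1$ |
| Rlmax | $\pi_i>\pi_j$ for all $j>i$ | Rlmin | $e_i<e_j$ for all $j>i$ |

**Theorem 1** (Baril and Vajnovszki [2]). *There is a bijection $\Phi:\mathfrak S_n\to I_n$ such that, for every $\pi$,*
$$(\mathrm{Des},\mathrm{Ides},\mathrm{Lrmax},\mathrm{Lrmin},\mathrm{Rlmax})\,\pi=(\mathrm{Asc},\mathrm{Row},\mathrm{Posz},\mathrm{Max},\mathrm{Rlmin})\,\Phi(\pi).$$

### Previous work

Foata [4] proved in 1977, using two permutation codes, that $(\mathrm{Des},|\mathrm{Ides}|)$ and $(\mathrm{Asc},|\mathrm{Row}|)$ are equidistributed; see [8, Theorem 1.1]. Visontai [10] later conjectured the numerical version of this statement. Aas [1] reproved Foata's result by Möbius inversion and an isomorphism of labelled trees. These results concern only the size of Ides and do not include the last three statistics.

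The only proof of Theorem 1 that I know is the original one, and later work such as [6, 7, 8] relies on it. It defines a code $b$ by a four-case recursion on lists of labelled intervals, called slices. To prove injectivity, it shows that $b(\pi)$ determines in turn the case used at each step, the labels, the sizes of the complementary intervals (by another four-case induction), and the Lehmer code of $\pi$. Surjectivity follows by counting.

### What is new

We prove Theorem 1 with the following algorithm.

> Start with the Lehmer code $e$ of $\pi$. For $i=n,n-1,\dots,1$, and for each $v$ with $e_i<v<i-1$ in increasing order: if exactly one of the values $v,v+1$ occurs after position $i$, replace it there by the other.

Every step is an involution, so no injectivity argument is needed, and the inverse is obtained by running the steps backwards. The complete proof is in Sections 2 and 3 and uses no outside result.

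The proof also gives a refinement not stated in [2]. Define
$$N_\pi(h)=\min\{j>h:\pi_j>\pi_h\},\qquad N_e(h)=\min\{j>h:e_j\le e_h\},$$
with $\min\emptyset=\infty$. Then $N_\pi=N_{\Phi(\pi)}$.

Section 4 shows that $\Phi=b$. It is not needed for Theorem 1. Its purpose is to recover Theorems 1 and 2 of [2] for the particular map defined there.

Some of the ingredients have precedents. Composing the Lehmer code with a bijection of $I_n$ is the viewpoint of [9]. Our involutions are analogous to the $K$-Bender–Knuth involutions of [3]. The gaps in Section 3 are the intervals of [2], in the spirit of Françon and Viennot [5], except that we keep the empty ones and attach no labels.

## 2. The bijection

The *Lehmer code* of $\pi$ is $c=c_1\cdots c_n$, where
$$c_i=\#\{h<i:\pi_h>\pi_i\}.$$
The map $\pi\mapsto c$ is a bijection $\mathfrak S_n\to I_n$, since $c_i$ specifies which of the $i$ possible places $\pi_i$ takes relative to $\pi_1,\dots,\pi_{i-1}$.

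For $i\le n$ and $0<v<i-1$, define the *switch* $t_{i,v}$ on $e\in I_n$ as follows. If $e_i<v$ and exactly one of the values $v,v+1$ occurs after position $i$, replace all its occurrences after position $i$ by the other value. Otherwise do nothing.

Three facts are immediate from the definition.

* **(A)** An entry changed by $t_{i,v}$ lies after position $i$. Its old and new values are both strictly between $e_i$ and $i$.
* **(B)** No comparison ($<$, $=$ or $>$) among $e_i,\dots,e_n$ changes, because a value is replaced by an adjacent value absent from this suffix.
* **(C)** If $e_i<v$, the switch exchanges the truth values of "$v$ occurs after position $i$" and "$v+1$ occurs after position $i$".

By (A), a switch maps $I_n$ to $I_n$. Applying it twice restores $e$.

*Round $i$* consists of applying $t_{i,1},t_{i,2},\dots,t_{i,i-2}$ in this order; rounds $1$ and $2$ are empty. Define $\Phi(\pi)$ by applying rounds $n,n-1,\dots,1$, in this order, to $c$. As a composite of bijections, **$\Phi$ is a bijection**. By (A), the $i$th entry is still $c_i$ at the start and at the end of round $i$.

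**Example.** For $\pi=62587314$, only two switches have an effect:
$$c=01101464\ \xrightarrow{\ t_{5,3}\ }\ 01101363\ \xrightarrow{\ t_{4,1}\ }\ 01102363=\Phi(\pi).$$

## 3. Proof of Theorem 1

### Four statistics that never change

**Lemma 2.** *The equalities $\mathrm{Posz}\,e=\mathrm{Lrmax}\,\pi$, $\mathrm{Max}\,e=\mathrm{Lrmin}\,\pi$ and $N_e=N_\pi$ hold for $e=c$ and are preserved by every switch.*

*Proof.* For $e=c$, the first two follow from the definition of $c$. For the third, let $h<j\le n$ with $j\le N_\pi(h)$, so that all entries strictly between positions $h$ and $j$ are smaller than $\pi_h$. If $\pi_j<\pi_h$, then $c_j$ counts $\pi_h$ and every entry counted by $c_h$, so $c_j>c_h$. If $\pi_j>\pi_h$, then every entry counted by $c_j$ is counted by $c_h$, so $c_j\le c_h$. Hence $N_c(h)=N_\pi(h)$.

Now apply $t_{i,v}$ to any $e$. By (A), a changed entry $e_j$ satisfies $0<e_j<i\le j-1$ both before and after the change. So Posz and Max are preserved.

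For $h\ge i$, the value $N_e(h)$ is preserved by (B). Let $h<i$. If $e_i\le e_h$, then $N_e(h)$ is determined by the unchanged prefix $e_1\cdots e_i$. If $e_i>e_h$, then by (A) the changed entries exceed $e_h$ both before and after the change. So $N_e(h)$ is preserved in either case. ∎

The positions $h<n$ with $N(h)\ne h+1$ form Des for a permutation and Asc for an inversion sequence. The positions with $N(h)=\infty$ form Rlmax and Rlmin, respectively. Thus Lemma 2 proves four of the five equalities in Theorem 1, together with the refinement $N_\pi=N_{\Phi(\pi)}$.

### The fifth statistic

Deleting $\pi_1,\dots,\pi_i$ from the list $n,n-1,\dots,1,0$ cuts it into $i+1$ possibly empty *gaps* $G^i_0,\dots,G^i_i$, numbered from the top. Exactly $c_i$ of the deleted values exceed $\pi_i$. So the gap just above $\pi_i$ is $G^i_{c_i}$, and the gap just below it is $G^i_{c_i+1}$.

**Lemma 3.** *Just before round $i$, a value $v$ with $0\le v<i$ occurs after position $i$ if and only if $G^i_v\neq\emptyset$.*

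*Proof.* We use downward induction on $i$. For $i=n$, both conditions are false.

Assume the claim for some $i\ge2$. Let $x_v\in\{0,1\}$ be the common truth value of the two conditions for $0\le v<i$, and put $k=c_i$. We show that, with $i-1$ in place of $i$, both conditions have truth value
$$x'_v=\begin{cases}x_v&\text{if }v<k,\\ 1&\text{if }v=k,\\ x_{v+1}&\text{if }v>k,\end{cases}\qquad 0\le v<i-1.$$

For the gaps, putting $\pi_i$ back merges gaps $k$ and $k+1$ into one nonempty gap and lowers the numbers of the later gaps by one. This gives $x'$.

For the sequence, (C) says that round $i$ exchanges the bits in places $v$ and $v+1$ for $v=k+1,\dots,i-2$ in turn. So each of these places $v$ ends up holding $x_{v+1}$, and the places $v\le k$ are untouched. Passing from "after position $i$" to "after position $i-1$" then adds the $i$th entry, which is $k$. This also gives $x'$. ∎

The value $\pi_i+1$ occurs before position $i$ exactly when some earlier entry exceeds $\pi_i$ and the gap just above $\pi_i$ is empty. Let $e$ be the sequence just before round $i$, so that $e_i=c_i$. By Lemma 3,
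$$i\in\mathrm{Ides}\,\pi\iff c_i\ne0\ \text{ and }\ G^i_{c_i}=\emptyset\iff i\in\mathrm{Row}\,e.$$
The remaining rounds $i,i-1,\dots,1$ preserve the positions of zeros, by (A), and all comparisons among the entries in positions $i,\dots,n$, by (B). So they do not affect whether $i$ belongs to Row. Therefore $\mathrm{Ides}\,\pi=\mathrm{Row}\,\Phi(\pi)$, and Theorem 1 is proved. ∎

## 4. The map $\Phi$ is the Baril–Vajnovszki code

We recall the definition of $b(\pi)=b_1\cdots b_n$ from [2, Definitions 1 and 2]. A *slice* consists of a list of intervals and an equally long list of labels, matched in order. The slice $U_0$ is the interval $[0,n]$ with label $0$.

Given $U_{i-1}$, with labels $\ell_1,\dots,\ell_m$, let $J$ be its interval containing $\pi_i$. Then $b_i$ is the label of $J$. To form $U_i$, replace $J$ by the nonempty pieces of $J\setminus\{\pi_i\}$, upper piece first. In the list of labels, append $\ell_m+1$, delete $b_i$ if $\pi_i=\max J$, and delete $\ell_m$ if $\pi_i=\min J$. The four combinations of these two conditions are the four cases in [2].

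By induction, the intervals of $U_i$ are the nonempty gaps $G^i_v$ in order, and its labels increase and end in $i$. So the set of labels changes at step $i$ by the rule

$$\text{add } i;\qquad \text{delete } b_i \text{ if } \pi_i=\max J;\qquad \text{delete } i-1 \text{ if } \pi_i=\min J. \tag{$*$}$$

**Theorem 4.** *For every $\pi\in\mathfrak S_n$, we have $\Phi(\pi)=b(\pi)$.*

*Proof.* Write $f=\Phi(\pi)$ and
$$M_i=\{i\}\cup\{v<i: v\text{ occurs in }f\text{ after position }i\}.$$
Then $M_0=\{0\}$ is the label set of $U_0$. Assume that $M_{i-1}$ is the label set of $U_{i-1}$. We show that $f_i=b_i$ and that $M_i$ is the label set of $U_i$. Put $k=c_i$, so that $J=G^{i-1}_k$.

*The entry.* The elements of $M_{i-1}$ below $f_i$ are the distinct values after position $i$ that are smaller than the $i$th entry. By (B), the number of such values was the same just before round $i$. By Lemma 3, it equals the number of nonempty gaps $G^i_v$ with $v<k$. These gaps are the intervals of $U_{i-1}$ above $J$. Since $f_i\in M_{i-1}$ and the labels increase, $f_i$ is the label of $J$. That is, $f_i=b_i$.

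*The labels.* By definition,
$$M_{i-1}=(M_i\setminus\{i\})\cup\{f_i,\,i-1\}.$$
So $M_i$ arises from $M_{i-1}$ by adding $i$ and deleting those of $f_i$ and $i-1$ that do not occur in $f$ after position $i$. We check that this is rule $(*)$.

By (B) and Lemma 3, $f_i$ is deleted exactly when $G^i_k=\emptyset$, that is, when $\pi_i=\max J$.

If $k=i-1$, then $f_i=i-1$ by Lemma 2, so there is no second value to delete. This agrees with $(*)$, since $\min J=0\neq\pi_i$.

If $k<i-1$, then round $i$ carries the bit $x_{k+1}$ in the proof of Lemma 3 to place $i-1$. By (A), the later rounds involve only values below $i-1$. So $i-1$ is deleted exactly when $G^i_{k+1}=\emptyset$, that is, when $\pi_i=\min J$. This again agrees with $(*)$. ∎

Hence $b$ itself is a bijection with the five properties of Theorem 1, and it satisfies $N_\pi=N_{b(\pi)}$. To compute $b^{-1}$, apply the switches in reverse order and decode the resulting Lehmer code.
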